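# Interference Alignment over Constant Channels - Exactly When the Degrees of Freedom Are K/2, and Exactly When They Are 1

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cadambe, Jafar and Wang showed that almost every constant complex Gaussian interference channel with three or more users has at least 1.2 degrees of freedom. Later work raised this value to $K/2$, but the general converses still exclude a set of channels of measure zero. In this paper we remove the exceptional set. We show that the degrees-of-freedom region of every constant single-antenna interference channel, real or complex, is given by a discrete entropy formula and depends only on the algebraic relations among the gains. We then identify all channels at the two extremes. A fully connected channel with $K\ge3$ users has $K/2$ degrees of freedom if and only if no normalized direct gain lies in the field generated by the normalized cross gains. A channel has one degree of freedom, the value conjectured by Høst-Madsen and Nosratinia, if and only if, for some ordering of the users, its upper triangle is that of a rank-one matrix. Finally, we show that 1.2 is the best constant, over all coding schemes, under the phase conditions of Cadambe, Jafar and Wang, and that a channel they left unresolved has more than 1 but fewer than 1.2 degrees of freedom.

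## 1 Introduction

The number of degrees of freedom (DoF) of a network is the slope of its sum capacity against the logarithm of the signal-to-noise ratio. For the fully connected $K$ user interference channel, Høst-Madsen and Nosratinia [2] proved the upper bound $K/2$ and conjectured that the true value is 1. Interference alignment attains $K/2$ when the gains vary in time [3]. For constant complex gains, Cadambe, Jafar and Wang [1, Theorem 2] refuted the conjecture by achieving 1.2 DoF whenever six cross-ratios of a 3 user channel are non-real.

The strongest results on constant channels are of three kinds.

1. *Results for almost all channels* - Real interference alignment achieves $K/2$ DoF for almost all gains [5], and the method extends to complex gains [6]. Wu, Shamai and Verdú [7] gave a DoF formula in terms of information dimension, under a condition on the cross gains that holds almost everywhere. Stotz and Bölcskei extended it to almost all vector channels [8] and rewrote it in terms of Shannon entropy [9].

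2. *Conditions for $K/2$ DoF* - Etkin and Ordentlich [4] showed that fully connected rational channels with $K\ge3$ have fewer than $K/2$ DoF. The closest work to ours is by Gül, Stotz, Jafar, Bölcskei and Shamai [10]. For real channels they give an algebraic condition for 1/2 DoF per user that is sufficient for all matrices and necessary for almost all. They prove necessity without exceptions for 3 user channels that are not fully connected. The matrices violating the condition themselves form a null set, so an almost-everywhere converse does not settle them.

3. *Conditions for 1 DoF* - A fully connected 3 user channel has 1 DoF if one of its six cross-ratios equals 1 ([11], restated as [1, Theorem 3]). Tuninetti's outer bound [12] covers $K$ user matrices whose upper triangle is that of a rank-one matrix. These are sufficient conditions. The channel with direct gains $1$ and cross gains $-1$ is singled out in [1] as undecided.

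We prove the entropy formula for every channel (Theorem 1). We use it to give necessary and sufficient conditions for $K/2$ DoF (Theorem 2 and Corollary 2) and for 1 DoF (Theorem 3). Theorems 4 and 5 concern the number 1.2. The upper bound of 1.2 in [1] applies to a class of linear schemes, whereas ours apply to all codes.

### 1.1 A New Idea - Rewriting Codewords with Algebraic Digits

A noisy receiver cannot tell an exact alignment from a very accurate approximate one. An arbitrary code might therefore exploit numerical coincidences among the gains that are not algebraic identities. This is the difficulty in proving a converse for all channels.

We choose a finite digit set $\Gamma$ that grows very little under the linear forms of the channel. We then expand each transmitted symbol, to within the noise level, essentially as $t_1\gamma_1+\cdots+t_m\gamma_m$, with digits $\gamma_l\in\Gamma-\Gamma$ and *random* place values $t_l$. Random place values make the expansion efficient however closely the digits cluster. Passing the digit vectors through the noiseless channel gives a discrete scheme with the same DoF, in which all alignments are exact.

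### 1.2 Channel Model

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $\kappa=\dim_{\mathbb R}\mathbb F$. In each channel use, receiver $i\in\{1,\dots,K\}$ observes
$$\mathsf Y_i=\sum_{j=1}^K h_{ij}\mathsf X_j+\mathsf Z_i .$$
The matrix $\mathbf H=(h_{ij})\in\mathbb F^{K\times K}$ is constant and known to all nodes, and $h_{ii}\neq0$. It is *fully connected* if it has no zero entry. The noise is i.i.d. standard Gaussian, circularly symmetric if $\mathbb F=\mathbb C$. Each codeword has average power at most $P$.

Write $\mathcal C(P)$ for the capacity region and $C_\Sigma(P)$ for the sum capacity. With logarithms to base 2, put
$$L=\frac\kappa2\log P,\qquad d(\mathbf H)=\lim_{P\to\infty}\frac{C_\Sigma(P)}{L}.$$
The existence of the limit is part of Theorem 1.

For distinct users $i,j,k$ of a fully connected channel, define the cross-ratio
$$\rho_{ijk}=\frac{h_{jj}h_{ik}}{h_{jk}h_{ij}} .$$
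For $K=3$, the hypothesis of [1, Theorem 2] says that none of these six numbers is real.

A *discrete input* is a tuple $X=(X_1,\dots,X_K)$ of independent, finitely supported random vectors in some $\mathbb F^m$. Its noiseless outputs and interference terms are
$$Y_i=\sum_j h_{ij}X_j,\qquad J_i=\sum_{j\ne i}h_{ij}X_j .$$
To *stack* discrete inputs is to place independent copies of them in disjoint coordinates. Entropies add under stacking.

## 2 The Degrees of Freedom Region of Every Constant Channel

Let $\mathcal D(\mathbf H)$ be the closure of the set of $(d_1,\dots,d_K)\in[0,1]^K$ for which some discrete input and some $T>0$ satisfy
$$H(Y_i)\le T,\qquad d_iT\le I(X_i;Y_i)\qquad\text{for all } i. \tag{1}$$
Scaling rows or columns of $\mathbf H$ by nonzero constants does not change this set.

**Theorem 1** *For every $\mathbf H$, the region $\mathcal C(P)/L$ converges to $\mathcal D(\mathbf H)$ in Hausdorff distance. In particular,*
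$$d(\mathbf H)=\sup_X\frac{\sum_i\,[H(Y_i)-H(J_i)]}{\max_iH(Y_i)}, \tag{2}$$
*where $X$ ranges over nonconstant discrete inputs. Moreover, for each point of $\mathcal D(\mathbf H)$ there is a sequence of discrete inputs and numbers $T>0$ along which, for all $i$,*
$$H(X_i)=d_iT+o(T),\qquad H(X_i|Y_i)=o(T),\qquad H(Y_i)\le T+o(T). \tag{3}$$

Both directions use one elementary estimate. Let $t$ have independent coordinates, uniform on the unit ball of $\mathbb F$, and write $t\cdot a=\sum_l t_la_l$. If some coordinate of $a$ has modulus at least $\Delta$, then conditioning on the other coordinates of $t$ gives
$$\Pr\{|t\cdot a|\le r\}\le(r/\Delta)^\kappa. \tag{4}$$

### 2.1 Proof of Achievability

For real channels this direction was obtained in [9] from Hochman's theorem on self-similar measures. A random projection handles both fields.

Take an input satisfying (1), scaled so that $\|X_j\|_1\le1$. Fix $\varepsilon>0$ and put $n=\lfloor L/(T+\varepsilon)\rfloor$. Let $X^n$ be a stack of $n$ copies of $X$. Transmitter $j$ uses the scalar $\mathsf X_j=(\sqrt P/n)\,t\cdot X_j^n$, which has modulus at most $\sqrt P$.

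The vector $Y_i^n$ lies, with probability tending to 1, in a typical set of size at most $2^{n(T+\varepsilon/2)}$. Receiver $i$ looks for the unique typical $y$ with $|\mathsf Y_i-(\sqrt P/n)\,t\cdot y|\le n$. By (4), its error probability, averaged over $t$, is at most
$$o(1)+2^{n(T+\varepsilon/2)}\left(\frac{2n^2}{\Delta\sqrt P}\right)^{\kappa}=o(1),$$
where $\Delta>0$ depends only on $X$ and $\mathbf H$.

For each $P$, fix $t$ so that the sum of the $K$ error probabilities is at most its average. Fano's inequality gives $H(Y_i^n|\mathsf Y_i)=o(n)$, and so
$$I(\mathsf X_i;\mathsf Y_i)=I(X_i^n;\mathsf Y_i)\ge nI(X_i;Y_i)-o(n).$$
Independent random codebooks achieve these rates with interference treated as noise. Letting $P\to\infty$ and then $\varepsilon\to0$ shows that the distance from any point of $\mathcal D(\mathbf H)$ to $\mathcal C(P)/L$ tends to 0. ■

### 2.2 Proof of Converse

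The digit sets come from the monomial construction of [3], in essentially the form of [10, Lemma 1].

**Lemma 1** *For every finite $G\subset\mathbb F$ and $\varepsilon>0$ there are finite sets $\Gamma,\Gamma^+\subset\mathbb Z[G]$ with $\{0,1\}\subset\Gamma$ and $\log|\Gamma^+|\le(1+\varepsilon)\log|\Gamma|$, such that*
$$g_1(\Gamma-\Gamma)+\cdots+g_K(\Gamma-\Gamma)\subset\Gamma^+\quad\text{for all } g_1,\dots,g_K\in G\cup\{0\}.$$

*Proof:* Consider the monomials of degree at most $n$ in each element of $G$. Let $\Gamma_n$ consist of their integer combinations with coefficients of modulus at most $(2K)^n$. The inclusion holds for $(\Gamma,\Gamma^+)=(\Gamma_n,\Gamma_{n+1})$. Since $\log|\Gamma_n|$ is positive and bounded by a polynomial in $n$, it cannot grow by a factor $1+\varepsilon$ at every step. ■

Apply Lemma 1 to the entries of $\mathbf H$. Constants below may depend on $\mathbf H$ and $\varepsilon$, but not on $P$ or the code. Put $\delta=P^{-1/2}$ and $m=\lceil L/\log|\Gamma|\rceil$, so that $|\Gamma|^{-m}\le\delta^\kappa$.

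*Step 1: The expansion.* Let $v,v'$ be independent and uniform on $\Gamma^m$. By (4), we can fix $t\in\mathbb F^m$, with coordinates of modulus at most 1, such that
$$\Pr\{|t\cdot(v-v')|\le\delta\}\le|\Gamma|^{-m}+O(\delta^\kappa)\le C\delta^\kappa .$$
Partition $\mathbb F$ into intervals or squares of diameter $\delta$. By Cauchy–Schwarz, $t\cdot\Gamma^m$ meets at least $\delta^{-\kappa}/C$ of them. Its closed $\delta$-neighborhood $A$ therefore has volume bounded below by a positive constant. It also lies in a ball of radius $O(m)$.

Let $Q$ be the unit interval or square. As in Ruzsa's covering argument, take a maximal set $\mathcal U\subset Q$ whose translates $u+A$ are pairwise disjoint. Comparing volumes gives $|\mathcal U|=O(m^\kappa)$, and maximality gives $Q\subset\mathcal U+A-A$. Hence every $x\in\mathbb F$ has an expansion
$$x=z+u+t\cdot v+e,\qquad u\in\mathcal U,\quad v\in(\Gamma-\Gamma)^m,\quad |e|\le2\delta,$$
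where $z$ is an integer or Gaussian integer with $|z|\le|x|+2$. Fix one expansion for each $x$ and put $\varphi(x)=(z,u,v)\in\mathbb F^{m+2}$. The map $\pi(z,u,v)=z+u+t\cdot v$ is $\mathbb F$-linear.

*Step 2: Rewriting a code.* Take a code of length $n$, with independent uniform messages $W_i$ of rates $R_i$, from a sequence with vanishing error probability. Apply $x\mapsto\varphi(x/\sqrt P)$ to each transmitted symbol. This defines a discrete input $X$ in $\mathbb F^{(m+2)n}$.

The $z$-coordinates of each user are lattice points of bounded average second moment, so their joint entropy is $O(n)$. The $v$-coordinates of $Y_i$ lie in $\Gamma^+$. Thus
$$H(Y_i)\le n\big(m\log|\Gamma^+|+K\log|\mathcal U|+O(1)\big)\le n\big((1+\varepsilon)L+O(\log L)\big). \tag{5}$$

By linearity of $\pi$, applied symbol by symbol, the difference $\mathsf Y_i^n-\sqrt P\,\pi(Y_i)$ is the Gaussian noise plus a vector with bounded coordinates. Its differential entropy is at most $O(n)$. Therefore
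$$I(W_i;\mathsf Y_i^n|Y_i)\le h(\mathsf Y_i^n|Y_i)-h(\mathsf Z_i^n)\le O(n).$$
With Fano's inequality, this gives $H(W_i|Y_i)=O(n)$ for large $n$. Since $X_i$ is a function of $W_i$ and $I(W_i;Y_i)\le H(X_i)$,
$$H(X_i|Y_i)=O(n),\qquad H(X_i)=nR_i+O(n). \tag{6}$$

Put $T=nL$. Take $n$ large, then $P$ large, then $\varepsilon$ small. By (5) and (6), every limit point of $\mathcal C(P)/L$ has a sequence satisfying (3), and so belongs to $\mathcal D(\mathbf H)$. Every point of $\mathcal D(\mathbf H)$ is such a limit point by Section 2.1. The regions are uniformly bounded for large $P$, so the theorem follows. ■

**Corollary 1** *Applying a field embedding $\mathbb Q(\mathbf H)\to\mathbb C$ to the gains does not change the DoF region. A real matrix has the same DoF region over $\mathbb R$ as over $\mathbb C$.*

*Proof:* The supports of a discrete input span a finite-dimensional vector space over $\mathbb Q(\mathbf H)$. Pass to coordinates in a basis and apply the embedding. This preserves all entropies in (1). The same argument applies in the reverse direction. ■

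### 2.3 Tools for Upper Bounds

Call a sequence satisfying (3) a *realization* of $(d_1,\dots,d_K)$. Along a realization we measure entropy in units of $T$, and write $\approx$ and $\lesssim$ for relations that hold up to $o(1)$. We say that $A$ *determines* $B$ if $H(B|A)\approx0$. In particular,
$$H(Y_i)\approx H(X_i)+H(J_i),\qquad H(J_i)\lesssim1-d_i. \tag{7}$$

For independent, finitely supported $A,B,C$ in an abelian group, we use the standard inequalities [13, 14, 15]
$$H(A+B+C)+H(B)\le H(A+B)+H(B+C), \tag{8}$$
$$H(A-C)+H(B)\le H(A+B)+H(C+B), \tag{9}$$
$$H(A+B)+H(A)+H(B)\le3H(A-B). \tag{10}$$
Inequality (9) needs only that $B$ is independent of $(A,C)$. Indeed, $A-C$ is a function of the pair $(A+B,C+B)$, and this pair has entropy $H(B)$ given $(A,C)$.

## 3 Achievability of K/2 Degrees of Freedom

The *cross graph* is the bipartite graph joining receiver $i$ to transmitter $j$ whenever $i\ne j$ and $h_{ij}\neq0$. Choose a spanning tree in each connected component. Working outward from a root, scale the rows and columns of $\mathbf H$ so that every tree edge has gain 1. For a component $C$, let $\mathbb E_C$ be the field generated over $\mathbb Q$ by the scaled gains of its edges.

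**Theorem 2** *With this normalization, $(\frac12,\dots,\frac12)\in\mathcal D(\mathbf H)$ if and only if $h_{ii}\notin\mathbb E_C$ whenever transmitter $i$ and receiver $i$ lie in the same component $C$.*

Intuitively, a signal set that is nearly invariant under the cross gains is nearly invariant under each element of the field they generate. A direct gain in that field cannot separate the signal from the interference. The construction below, and the use of sumset inequalities in the converse, follow [4, 10]. Theorem 1 makes them apply to every channel.

*Proof of achievability:* Apply Lemma 1 to the gains of each component $C$, obtaining $\Gamma_C,\Gamma_C^+\subset\mathbb E_C$. For large $M$, choose $m_C$ with $M\le m_C\log|\Gamma_C|\le(1+\varepsilon)M$. Reserve a separate block of $m_C$ coordinates for $C$. Each transmitter of $C$ sends a uniform element of $\Gamma_C^{m_C}$ in that block and zero elsewhere.

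If receiver $i$ lies in $C$, then $J_i$ is confined to the block of $C$ and lies in $(\Gamma_C^+)^{m_C}$. If transmitter $i$ is in another component, its signal occupies another block. Otherwise $X_i$ and $J_i$ have coordinates in $\mathbb E_C$, while $h_{ii}\notin\mathbb E_C$. In both cases $X_i$ is a function of $Y_i$. Hence $I(X_i;Y_i)\ge M$ and $H(Y_i)\le2(1+\varepsilon)^2M$. Let $\varepsilon\to0$. ■

*Proof of converse:* Take a realization of $(\frac12,\dots,\frac12)$. For variables of entropy $\approx\frac12$, write $A\sim B$ if independent copies satisfy $H(A-B)\approx\frac12$. This relation is symmetric and is preserved by a common nonzero scaling. It is transitive by (9), and $A\sim B$ implies $A\sim-B$ by (10).

If distinct transmitters $j,k$ are adjacent to receiver $l$, then $H(h_{lj}X_j+h_{lk}X_k)\le H(J_l)\lesssim\frac12$. Thus
$$h_{lj}X_j\sim h_{lk}X_k. \tag{11}$$

Suppose that $C$ contains transmitter $i$ and receiver $i$. Receiver $i$ has a tree edge to some transmitter $j\ne i$, so $C$ has at least two transmitters. Following tree edges in (11) shows that $X_k\sim X_i$ for every transmitter $k$ of $C$, including $k=i$.

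Put $A=X_i$. We claim that
$$\mathbb S=\{0\}\cup\{a\neq0:\ aA\sim A\}$$
is a field. It contains $\pm1$ and is closed under products and inverses of nonzero elements. Let $a,b\in\mathbb S$, with $a$, $b$ and $a+b$ nonzero, and let $A',A''$ be independent copies of $A$. Applying (9) and then (8),
$$\begin{aligned}
H((a+b)A-A')&\le H(aA+A'')+H(A'-bA+A'')-H(A)\\
&\le H(aA+A'')+H(A'+A'')+H(A''-bA)-2H(A)\approx\tfrac12 .
\end{aligned}$$
So $a+b\in\mathbb S$, which proves the claim.

Every receiver of $C$ has an edge of gain 1, so (11) puts all edge gains of $C$ in $\mathbb S$. Hence $\mathbb E_C\subset\mathbb S$. If $h_{ii}\in\mathbb E_C$, it follows that $H(h_{ii}X_i+X_j)\approx\frac12$. However, $Y_i$ is obtained from $h_{ii}X_i+X_j$ by adding independent terms. This sum therefore determines $X_i$, and then $X_j$, so its entropy is $\approx1$. This is a contradiction. ■

For a fully connected channel with $K\ge3$, the cross graph is connected. Its field $\mathbb E$ is generated by the alternating products $h_{e_1}h_{e_2}^{-1}h_{e_3}h_{e_4}^{-1}\cdots$ around the cycles of the graph. These products are unchanged by scaling.

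**Corollary 2** *A fully connected channel with $K\ge3$ has $K/2$ DoF if and only if none of its cross-ratios $\rho_{ijk}$ lies in $\mathbb E$. Otherwise it has strictly fewer. For $K=3$,*
$$\mathbb E=\mathbb Q\!\left(\frac{h_{12}h_{23}h_{31}}{h_{13}h_{21}h_{32}}\right).$$

*Proof:* By (7), $d_i+d_j\le1$ for all $i\neq j$. For $K\ge3$ this gives $\sum_i d_i\le K/2$, with equality only when all $d_i=\frac12$. The region $\mathcal D(\mathbf H)$ is compact, so the maximum sum is attained. Finally, $\rho_{ijk}$ is unchanged by scaling, and after normalization it equals $h_{jj}$ times a nonzero element of $\mathbb E$. ■

*Remark:* The condition of [10] uses one field, generated by all cross gains in some scaling of $\mathbf H$. Corollary 2 shows that it is necessary for every fully connected channel. For general topologies the separate fields $\mathbb E_C$ are needed. Take two 3 user channels that do not interfere with each other. Let the first have $\mathbb E=\mathbb Q(\sqrt2)$ and transcendental cross-ratios, and let the second have cross gains 1 and direct gains $\sqrt2$. Every user achieves 1/2 DoF, but the one-field condition fails in every scaling.

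## 4 Channels with One Degree of Freedom

We now find all channels for which the Høst-Madsen–Nosratinia value is correct. Zero cross gains are allowed.

**Theorem 3** *We have $d(\mathbf H)=1$ if and only if the users can be numbered so that, for some constants $c_j$,*
$$h_{jk}=c_jh_{1k}\qquad\text{for all } j\le k. \tag{12}$$
*Otherwise $d(\mathbf H)>1$.*

Sufficiency is known [11, 12]. For necessity, we construct inputs that save some entropy at one receiver while causing far less decoding loss at the others.

Call a nonempty set $U$ of users, with $i\notin U$, *hidden from receiver $i$* if no row $(h_{jk})_{k\in U}$ with $j\in U$ is a scalar multiple of $(h_{ik})_{k\in U}$.

**Lemma 2** *If some set is hidden from receiver $i$, then for every $\eta>0$ there is a discrete input with*
$$H(X|Y_i)>0,\qquad \sum_jH(X_j|Y_j)\le\eta\,H(X|Y_i).$$

*Proof:* Let $U$ be hidden, and silence all users outside $U$. If $h_{ik}=0$ for some $k\in U$, let user $k$ alone send a random bit. We may therefore assume that $h_{ik}\ne0$ for all $k\in U$, which forces $|U|\ge2$.

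Consider the hyperplane $\sum_{k\in U} h_{ik}v_k=0$ and the finitely many linear forms
$$\sum_{k\in U}s_kh_{jk}v_k,\qquad j\in U,\quad s\in\{0,\pm1\}^U .$$
Choose $v$ in the hyperplane, with all coordinates nonzero, so that a form vanishes at $v$ only if it vanishes on the whole hyperplane. Set $X_k=v_kB_k$, with independent bits $B_k$.

Suppose that patterns $b,b'\in\{0,1\}^U$ with $b_j\neq b'_j$ give the same $Y_j$, and put $s=b-b'$. Then $s_kh_{jk}=c\,h_{ik}$ for all $k\in U$, for some $c$. Taking $k=j$ shows that $c\neq0$, so every $s_k$ is nonzero. Since $U$ is hidden, $s\ne\pm\mathbf 1$. Thus receiver $j$ can be uncertain about $B_j$ only between two complementary patterns other than $\mathbf 0$ and $\mathbf 1$.

Choose $w\in\mathbb R^U$ with $w\cdot\mathbf 1=0$ and $|w\cdot b|\ge1$ for every pattern $b\ne\mathbf 0,\mathbf 1$. A generic vector in the hyperplane $w\cdot\mathbf 1=0$, suitably scaled, has this property. For small $\tau>0$, let $\Pr\{B_k=1\}/\Pr\{B_k=0\}=\tau^{w_k}$. A pattern $b$ then has probability $p\,\tau^{w\cdot b}$, where $p\ge2^{-K}\tau^{\|w\|_1}$.

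The patterns $\mathbf 0$ and $\mathbf 1$ each have probability $p$ and give the same $Y_i$. Hence $H(X|Y_i)\ge2p$. In every other complementary pair, one pattern has probability at most $p\tau$. Receiver $j\in U$ can therefore guess $B_j$ with error probability at most $2^Kp\tau$. Fano's inequality gives $H(X_j|Y_j)=O(p\tau\log(1/\tau))$, which is $o(p)$ as $\tau\to0$. ■

*Proof of Theorem 3:* A single user achieves 1 DoF. Under (12), $Y_j$ is a linear function of $Y_1,X_1,\dots,X_{j-1}$. In any realization, $Y_1$ therefore determines $X_1,X_2,\dots,X_K$ in turn, so $\sum_j d_j\le1$.

Now suppose that no numbering satisfies (12). Fix $i$ and start with the set $U$ of all other users. As long as some $j\in U$ has $(h_{jk})_{k\in U}$ equal to a multiple of $(h_{ik})_{k\in U}$, delete $j$ from $U$. If this emptied $U$, then listing $i$ first and the others in order of deletion would give (12). So the process stops at a set hidden from $i$.

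Apply Lemma 2 to every receiver $i$ with $\eta=1/(4K)$. Let $s_i>0$ be the resulting value of $H(X|Y_i)$, and put $s=\max_i s_i$. Stack $\lceil s/s_i\rceil$ copies of the $i$th input, for all $i$, and note that $s\le\lceil s/s_i\rceil s_i\le2s$. The stack satisfies
$$\max_iH(Y_i)\le H(X)-s,\qquad \sum_jI(X_j;Y_j)\ge H(X)-2K\eta s=H(X)-\frac s2 .$$
By (2), $d(\mathbf H)>1$. ■

For a fully connected 3 user channel, (12) says that $\rho_{123}=1$. The six singularity conditions in [1, Theorem 3] therefore describe all such channels with 1 DoF.

## 5 Applications - The 3 User Channel and the Number 1.2

All channels in this section are fully connected.

### 5.1 The Constant 1.2 Is Best Possible

**Theorem 4** *If none of the six cross-ratios is rational, then $d(\mathbf H)\ge6/5$. For every $a\in\mathbb C\setminus\mathbb Q$, the channel*
$$\mathbf H_a=\begin{bmatrix}1+a^{-1}&1&1\\ 1&1+a&a\\ 1&1&1+a\end{bmatrix}$$
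*has exactly $6/5$ DoF. For non-real $a$, it satisfies the hypothesis of [1, Theorem 2].*

*Proof:* We use the pairwise alignment pattern of [1], with independence over $\mathbb Q$ in place of independence over $\mathbb R$. For each $i$, let the other two users $j,k$ send $A/h_{ij}$ and $B/h_{ik}$, where $A,B$ are independent and uniform on $\{1,\dots,N\}$.

Receiver $i$ sees $A+B$, of entropy at most $\log N+1$. Receiver $j$ sees a nonzero multiple of $\rho_{ijk}A+B$, from which it recovers $A$. Receiver $k$ likewise recovers $B$. Stacking the three inputs gives total mutual information $6\log N$ and output entropies at most $5\log N+1$. By (2), $d(\mathbf H)\ge6/5$.

The cross-ratios of $\mathbf H_a$ are $1+a$ and $1+a^{-1}$, so only its upper bound remains. We have $J_1=X_2+X_3$, $J_2=X_1+aX_3$ and $J_3=X_1+X_2$. Hence
$$Y_1=J_3+a^{-1}J_2,\qquad Y_2=J_3+aJ_1,\qquad Y_3=J_1+J_2. \tag{13}$$
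In a realization, $(J_j,J_k)$ thus determines $Y_i$, then $X_i$, and then the other two inputs. By (7),
$$d_1+d_2+d_3\le(1-d_j)+(1-d_k).$$
Adding the three inequalities gives $5(d_1+d_2+d_3)\le6$. ■

Relations of the type (13) occur as obstructions to linear precoding in three-unicast networks [16]. A related distinction, between cross-ratios inside and outside the prime field, appears in Sun's study of distributed computation over finite fields [18].

*Remark:* Suppose only that no cross-ratio equals 1. Use the same scheme with bits $A,B$ that equal 1 with probability $1/200$. The form $\rho A+B$ is injective on $\{0,1\}^2$ unless $\rho=-1$. Therefore
$$d(\mathbf H)\ge\frac{6H(A)-6H(A|A-B)}{6H(A)-H(A|A+B)}>1.028 .$$
So the DoF of every fully connected 3 user channel lies in $\{1\}\cup(1.028,\,1.5]$.

### 5.2 A Channel Strictly Between 1 and 1.2

Theorems 3 and 4 raise the question of whether every channel with more than 1 DoF has at least 1.2. The channel left open in [1] is a counterexample.

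**Theorem 5** *The 3 user channel with direct gains $1$ and cross gains $-1$ satisfies*
$$1.06<d(\mathbf H)\le\frac{2772}{2311}<1.1995 .$$

The proof uses two lemmas on finitely supported variables. The first says that if adding $B$ costs little entropy, then so does subtracting it.

**Lemma 3** *Let $A,B$ be independent, and put $\varepsilon=H(A+B)-H(A)$. For every integer $k\ge1$,*
$$H(A-B)-H(A)\le\frac{H(A)}k+\frac{k+1}2\,\varepsilon .$$

*Proof:* Let $G_l$ be a sum of $l$ fresh independent copies of $B$, with $G_0=0$. By (8), $H(A+G_l)\le H(A)+l\varepsilon$. By (9),
$$H(A-B)-H(A)\le l\varepsilon+H(G_{l+1})-H(G_l).$$
Sum over $0\le l<k$, and use $H(G_k)\le H(A+G_k)\le H(A)+k\varepsilon$. ■

The second is the $11/6$ inequality of Katz and Tao [17]. We give their argument in the linear entropy form that we need.

**Lemma 4** *For jointly distributed $A,B$,*
$$6H(A,B)\le4H(A)+4H(B)+3H(A+B)+H(A,B\,|\,A-B).$$

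*Proof:* Let $V=(A,B,B')$, where $B'$ is a conditionally independent copy of $B$ given $A$. Then $H(V)=2H(A,B)-H(A)$.

Form a Markov chain of copies $V_l=(A_l,B_l,B_l')$, $0\le l\le3$. The three steps resample $V$ conditionally on $(A+B,A+B')$, on $(B,B')$, and on $(A+B,B')$, respectively. Then
$$H(V_0,\dots,V_3)\ge4H(V)-3H(A+B)-3H(B).$$

The shared values imply $A_3-B_3'=A_2-B_3+B_0-B_0'$. They also let us recover the whole chain from $V_0,A_2,B_3,A_3,B_3'$, using $B_1'=B_2'=B_3'$, then $B_1=B_2=B_3'+B_0-B_0'$, and then $A_1=A_0+B_0-B_1$. Hence
$$H(V_0,\dots,V_3)\le H(V)+H(A)+H(B)+H(A,B\,|\,A-B).$$
Comparing the two bounds proves the lemma. ■

*Proof of Theorem 5:* For the lower bound, take i.i.d. bits that equal 1 with probability $0.01$. Then $H(J_i)<0.1418$ and $H(Y_i)>0.2198$, so (2) gives $d(\mathbf H)>1.06$.

For the upper bound, take a realization of a point with maximum sum, and stack its six images under permutations of the users. The entropies $H(X_i)$ and $H(X_i+X_j)$, $i\neq j$, are now independent of the indices. Change the unit of entropy and pass to a subsequence so that
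$$H(X_i)=2,\qquad H(X_i+X_j)\approx3+\eta$$
for a constant $\eta$. Then $H(Y_i)\approx5+\eta$, so $d(\mathbf H)\le6/(5+\eta)$. It suffices to prove $\eta\ge1/462$.

For distinct $i,j,k$, the variable $X_j+X_k-X_i$ determines $X_i$. Conditioning on $X_k$ shows that $X_j-X_i$ determines $(X_i,X_j)$. These facts also hold for independent copies of the inputs. Let $X_1'$ be an independent copy of $X_1$, and put
$$U=X_1+X_1'-X_3,\qquad S=X_1+X_2+X_3 .$$

*Step 1: The entropy of $U$.* The pair $(U,X_1'+X_2)$ gives $X_2+X_3-X_1$. It therefore determines $X_1$, then $X_1'-X_3$, and then all four variables. So $H(U)\gtrsim8-(3+\eta)=5-\eta$. By (8),
$$H(U,X_2+X_3)\le H(X_1+X_1'+X_2)+H(X_2+X_3)\lesssim7+3\eta .$$
Also $H(X_2+X_3|U)\ge H(X_2)=2$. Consequently
$$H(X_2+X_3|U)\lesssim2+4\eta,\qquad H(U)\lesssim5+3\eta. \tag{14}$$

*Step 2: $U$ nearly determines $X_3$.* The variable $X_2$ is independent of $(X_3,U)$. Apply Lemma 3 conditionally on $U$, with $A=X_2$, $B=X_3$ and $k=20$. Since $X_2-X_3$ determines both of its terms, (14) gives
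$$H(X_3|U)\approx H(X_2-X_3|U)-2\lesssim0.1+42\eta .$$
It follows that
$$H(X_1+X_1')=H(U|X_3)=H(U)+H(X_3|U)-2\lesssim3.1+45\eta .$$

*Step 3: A lower bound on $H(S)$.* The pair $(S,X_1+X_1')$ gives $X_2+X_3-X_1'$. It therefore determines $(X_1',X_1,X_2+X_3)$, which has entropy $\approx7+\eta$. Thus
$$H(S)\gtrsim3.9-44\eta. \tag{15}$$

*Step 4: An upper bound on $H(S)$.* Given $S$, each of $X_1$, $X_2$ and $X_1+X_2$ has conditional entropy $\approx5+\eta-H(S)$. Moreover $H(X_1,X_2|S)=6-H(S)$, and $X_1-X_2$ determines $(X_1,X_2)$. Lemma 4, applied conditionally on $S$, gives $6(6-H(S))\lesssim11(5+\eta-H(S))$. That is,
$$5H(S)\lesssim19+11\eta. \tag{16}$$

Together, (15) and (16) give $19.5-220\eta\le19+11\eta$, so $\eta\ge1/462$. ■

## 6 Conclusion

The DoF region of a constant single-antenna interference channel depends only on the algebraic relations among its gains, with no exceptional channels. We have characterized the fully connected channels with $K/2$ DoF and all channels with 1 DoF. For three users, the constant 1.2 of [1] cannot be raised under its original hypothesis. It remains valid when "non-real" is weakened to "non-rational", and it fails when that is weakened further to "different from 1".

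Formula (2) is a supremum over unbounded alphabets, and we do not evaluate it for all intermediate channels. For rational gains its evaluation is tied to open sum-difference problems [9]. In particular, the exact value in Theorem 5 remains open. So does the infimum of the DoF values above 1 for fully connected 3 user channels, which we have placed between 1.028 and 1.1995.
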